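# Diffraction production in the new parton model: summing all Pomeron loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The goal of this paper is to calculate diffraction in the new parton model of Gotsman, Levin and Potashnikova without the classical and triple Pomeron approximations. We find the single and double diffraction cross sections for all masses and any number of channels, with all Pomeron loops included. They obey the Pumplin bound at every impact parameter. We prove that every amplitude $A_{ik}(b)$ decreases with $b$, which settles the question about the peripheral maximum found in the two channel fit. We also derive the high energy behaviour with explicit coefficients: $\sigma_{\rm tot}$ grows as $(\ln\ln s)^2$, and large mass diffraction at most as $\ln\ln s$. For dipole-dipole scattering, the exact double diffractive $S$-matrix has an exponential dependence on the gap which is absent from the recent large loop estimate. No new fit to the data is made.

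## I. Introduction

Gotsman, Levin and Potashnikova [1,2] built a model of soft interactions on the Pomeron calculus of Ref. [3], which is unitary in both the $s$ and $t$ channels. In Ref. [2] they applied it to diffraction, using a classical approximation for the amplitudes. Two Good-Walker channels gave about half of the measured single diffraction. The rest was estimated from a dressed triple Pomeron diagram with a survival factor, and this estimate rises rapidly with energy. They also found that the mixed amplitude $A_{12}(b)$ peaks away from $b=0$, and asked whether this comes from the unitary Pomeron dynamics or from the two channel input.

The loop parameter in these fits is $\gamma=0.748$ or $0.972$, so Pomeron loops are not suppressed. The calculus of Ref. [3] has since been identified [4] with the cascade of Refs. [5,6], and is now called the unitary toy model. Its elastic $S$-matrix was studied in Refs. [6,7] and its multiplicity distributions in Ref. [8], without impact parameter dependence. Diffraction with loops has been treated for other Hamiltonians [9], and in the approximation that keeps only large loops [10]. The most recent calculation of the latter kind, by Contreras, Garrido and Levin [11], includes double diffraction.

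In this paper we remove these approximations. Section II gives a series for the amplitude that converges uniformly in energy. Section III gives the diffractive cross sections. Section IV answers the question of Ref. [2], and Section V gives the high energy behaviour.

## II. The new parton model

### A. General approach

The Hamiltonian is $\mathcal H=-(\Delta/\gamma)\bar PP$, and the Pomeron fields obey $(1-P)(1-\bar P)=q(1-\bar P)(1-P)$ with $q=1-\gamma\in(0,1)$. We measure rapidity in units of $\gamma/\Delta$, so that the bare Pomeron grows as $e^{\gamma Y}$. We use two known properties [3,4]:

1. The $S$-matrix of $n$ dipoles on $\bar n$ dipoles is $q^{n\bar n}$.
2. A state of $n$ dipoles goes over to $n+1$ dipoles at the rate $\omega_n=1-q^n$.

Both make sense for real $n\ge0$, as the smooth profiles of Refs. [1,2] require. We write $p=\omega_n$ and $\bar p=\omega_{\bar n}$.

For a chain of emissions with successive rates $\lambda_0,\lambda_1,\dots$, the probability of exactly $j$ emissions in an interval $y$ is the elementary function

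$$
\Pi(\lambda_0,\dots,\lambda_j;y)=\lambda_0\cdots\lambda_{j-1}\int_{t_a\ge0}\prod_{a=0}^{j}dt_a\,e^{-\lambda_at_a}\;\delta\Big(y-\sum_a t_a\Big). \tag{1}
$$

For a cascade that starts from $n$ dipoles it is $W^{(n)}_j(y)=\Pi(\omega_n,\dots,\omega_{n+j};y)$.

Let $N(y)$ and $\bar N(y)$ be the dipole numbers in independent cascades that start from $n$ and $\bar n$. The sum of all Pomeron diagrams is

$$
s_{n\bar n}(Y)=\big\langle q^{N(y)\bar N(Y-y)}\big\rangle . \tag{2}
$$

Define $\mathcal K\varphi_n=\omega_n(\varphi_{n+1}-\varphi_n)$, and let $\bar{\mathcal K}$ act in the same way on $\bar n$. These operators are bounded and commute, and $\mathcal Kq^{n\bar n}=\bar{\mathcal K}q^{n\bar n}=-p\bar p\,q^{n\bar n}$. Hence Eq. (2) does not depend on $y$ [5,6], and

$$
\dot s=\mathcal Ks=\bar{\mathcal K}s,\qquad \big\langle s_{N(y_1)\bar N(y_2)}(g)\big\rangle=s_{n\bar n}(y_1+y_2+g). \tag{3}
$$

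The dot denotes the derivative with respect to the rapidity argument. By Eq. (2) at $y=0$ and $y=Y$, $s$ is symmetric and decreases with $n$, $\bar n$ and $Y$.

### B. Channels and initial conditions

The hadron is a superposition of finitely many eigenstates with probabilities $w_i$. In Ref. [2], $w_1=\alpha^2$ and $w_2=\beta^2$. The state $i$ has $n_i(r)$ dipoles in a transverse cell at distance $r$ from its centre, where

$$
1-q^{n_i(r)}=p_i(r)=p_{0i}\,m_ir\,K_1(m_ir),\qquad 0<p_{0i}<1 . \tag{4}
$$

Different cells evolve and scatter independently. As in Refs. [1,2], the product of a quantity $X$ over cells is taken in the continuum form

$$
[X](b)=\exp\Big(\rho\int d^2r\,\ln X\Big). \tag{5}
$$

Projectile numbers are evaluated at $r$, and target numbers at $r'=|\mathbf b-\mathbf r|$. The density of cells is $\rho=m_1^2/4\pi$ in Ref. [2], but any $\rho>0$ will do. The amplitudes are

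$$
A_{ik}=1-S_{ik},\qquad S_{ik}=[s_{n_in_k}],\qquad A=1-S=\sum_{i,k}w_iw_kA_{ik}, \tag{6}
$$

with $\sigma_{\rm tot}=2\int d^2b\,A$ and $\sigma_{\rm el}=\int d^2b\,A^2$. This is the input of Ref. [2], with the exact $s$ in place of the approximate one.

### C. The general formula for the amplitude

Integrating $\dot s=\mathcal Ks$ gives

$$
s_{n\bar n}(Y)=q^{n\bar n}e^{-pY}+\int_0^Yd\tau\,p\,e^{-p\tau}\,s_{n+1,\bar n}(Y-\tau). \tag{7}
$$

The mirror equation holds for the target. We iterate the two equations alternately, which amounts to changing the frame after every emission. For $J\ge2$ the result is

$$
s_{n\bar n}(Y)=\sum_{j=0}^{J-1}q^{(n+\lceil j/2\rceil)(\bar n+\lfloor j/2\rfloor)}\,\Pi(\lambda_0,\dots,\lambda_j;Y)+\delta_J , \tag{8}
$$

$$
\lambda_{2l}=\omega_{n+l},\qquad\lambda_{2l+1}=\omega_{\bar n+l},\qquad 0\le\delta_J\le q^{\lfloor J^2/4\rfloor}\min\big(1,\tfrac12p\bar pY^2\big).
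$$

Indeed, $\delta_J$ comes from histories with $J$ completed emissions. Their probability is at most $\min(1,p\bar pY^2/2)$, and the remaining $S$-matrix is at most $q^{\lceil J/2\rceil\lfloor J/2\rfloor}$. After a Laplace transform, the equality of Eq. (8) and the rest frame series is a case of the Rogers-Fine identity [12].

The multi-Pomeron series diverges [7], whereas Eq. (8) has positive terms and converges uniformly in $Y$. For set I of Ref. [2], $q=0.252$, and six terms leave an absolute error below $q^9<5\times10^{-6}$ at all energies.

## III. Diffraction production

### A. Physical observables

We use the Good-Walker definition of diffraction, with parton configurations as the eigenstates [13], in its standard form for a rapidity gap [14,15]. Let the produced systems span at most $y_1$ and $y_2$ in rapidity, so that the gap is at least $g=Y-y_1-y_2$. Emissions inside these systems are common to the amplitude and its conjugate. Emissions inside the gap are averaged in each amplitude separately.

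For one cell we therefore need

$$
c_{n\bar n\bar n'}(y)=\big\langle s_{N(y)\bar n}(Y-y)\,s_{N(y)\bar n'}(Y-y)\big\rangle,\qquad
f_{n\bar n}(y_1,y_2)=\big\langle s^2_{N(y_1)\bar N(y_2)}(g)\big\rangle . \tag{9}
$$

With $C_{ikl}=[c_{n_in_kn_l}]$ and $F_{ik}=[f_{n_in_k}]$, the cross sections are

$$
\sigma_{\rm sd}(y)=2\int d^2b\,\Big(\sum_{i,k,l}w_iw_kw_l\,C_{ikl}(y)-S^2\Big), \tag{10}
$$

$$
\sigma_{\rm el}+\tfrac12\sigma_{\rm sd}(y_1)+\tfrac12\sigma_{\rm sd}(y_2)+\sigma_{\rm dd}(y_1,y_2)=\int d^2b\,\Big(1-2S+\sum_{i,k}w_iw_kF_{ik}\Big). \tag{11}
$$

The factor 2 in Eq. (10) counts both protons. At $y=y_1=y_2=0$ these are the Good-Walker cross sections $\sigma^{\rm GW}$ of Ref. [2]. We call $\sigma^{\rm LM}=\sigma-\sigma^{\rm GW}$ the large mass part.

To evaluate $c$, write each factor as $s_{N\bar n}=\langle q^{N\bar N}\rangle$, with an independent target cascade for each factor. Averaging over $N$ first, we obtain

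$$
c_{n\bar n\bar n'}(y)=\sum_{j,l}W^{(\bar n)}_j(Y-y)\,W^{(\bar n')}_l(Y-y)\;s_{n,\,\bar n+\bar n'+j+l}(y). \tag{12}
$$

Directly from the definition,

$$
f_{n\bar n}(y_1,y_2)=\sum_{j,l}W^{(n)}_j(y_1)\,W^{(\bar n)}_l(y_2)\;s^2_{n+j,\,\bar n+l}(g). \tag{13}
$$

Both series have positive terms, and $W_j(y)\le y^j/j!$. Together with Eq. (8) they determine all the cross sections, with no new parameter.

At $y=Y$, Eq. (12) reduces to $s_{n,\bar n+\bar n'}(Y)$. Single diffraction summed over all masses is therefore

$$
\sigma_{\rm sd}(Y)=2\int d^2b\,\Big(\sum_{i,k,l}w_iw_kw_l\,S_{i,k\oplus l}-S^2\Big), \tag{14}
$$

where $S_{i,k\oplus l}$ is the *elastic* $S$-matrix on a target with the profile $p_k+p_l-p_kp_l$. This doubling of the target is familiar for fan diagrams [14]. Here it holds with all loops.

### B. Diffraction production of large masses

The generator satisfies

$$
\mathcal K(\varphi\varphi')-\varphi\,\mathcal K\varphi'-\varphi'\,\mathcal K\varphi=(\mathcal K\varphi)(\mathcal K\varphi')/\omega_n .
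$$

We differentiate Eq. (9) at fixed $Y$ and use $\dot s=\mathcal Ks$. For the mixed derivative we repeat the step with $\ddot s=\bar{\mathcal K}\dot s$. This gives

$$
\frac{\partial c}{\partial y}=\Big\langle\frac{\dot s_{N\bar n}\,\dot s_{N\bar n'}}{\omega_N}\Big\rangle,\qquad
\frac{\partial f}{\partial y_1}=\Big\langle\frac{\dot s_{N\bar N}^{\,2}}{\omega_N}\Big\rangle,\qquad
\frac{\partial^2f}{\partial y_1\partial y_2}=\Big\langle\frac{\ddot s_{N\bar N}^{\,2}}{\omega_N\,\omega_{\bar N}}\Big\rangle . \tag{15}
$$

All three are non-negative, since $\dot s\le0$. Thus the mass spectra are fixed by the energy derivatives of elastic $S$-matrices. In particular,

$$
\frac{d\sigma_{\rm sd}}{dy}=2\rho\sum_{i,k,l}w_iw_kw_l\int d^2b\,d^2r\;\frac{C_{ikl}}{c_{n_in_kn_l}}\,\Big\langle\frac{\dot s_{Nn_k}\,\dot s_{Nn_l}}{\omega_N}\Big\rangle . \tag{16}
$$

Equation (16) replaces the large mass estimate of Ref. [2]. In the dilute limit at small $\gamma$ we have $s_{n\bar n}(g)\simeq1-\gamma n\bar ne^{\gamma g}$ and $\omega_N\simeq\gamma N$. The average then becomes $p_ip_kp_l\,e^{\gamma y}e^{2\gamma(Y-y)}$, the triple Pomeron diagram. The ratio $C/c$ is the survival factor due to the other cells.

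Since $0\le s\le1$, Eqs. (3) and (15) give

$$
S_{ik}^2\le F_{ik}\le S_{ik},\qquad S_{ik}S_{il}\le C_{ikl}\le\min(S_{ik},S_{il}). \tag{17}
$$

The integrand of Eq. (11) therefore lies between $A^2$ and $A$. The Pumplin bound [16] holds at every $b$ and $Y$, with all masses included.

One qualification concerns Eq. (5). For a finite product of cells, Eq. (15) also gives $\partial_{y_1}\partial_{y_2}F\ge0$. We do not claim this last inequality at each $b$ for the continuum form, and we do not use it.

### C. Comparison with the sum of large Pomeron loops

For two dipoles in one cell, $f_{11}$ is the quantity called $S^{DD}$ in Ref. [11]. Their Eq. (III.20), for large $y_1$, $y_2$ and $g$, gives $S^{DD}\propto Ye^{-\gamma Y}$, which does not depend on the gap at fixed $Y$. The exact result in the unitary model is

$$
f_{11}=q^4g^2\,e^{-\gamma(Y+g)}\,\big(1+o(1)\big),\qquad g\to\infty, \tag{18}
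$$

uniformly in $y_1$ and $y_2$.

To derive it, note that $\omega_1=\gamma$ and $\omega_{1+a}-\omega_1=q\,\omega_a$. By Eq. (1), $e^{\gamma y}W_j^{(1)}(y)$ increases to $q^{-j}$ as $y\to\infty$. Hence, for $l\ge1$,

$$
e^{\gamma g}s_{1,1+l}(g)\ \nearrow\ \sum_jq^{-j}q^{(1+j)(1+l)}=\frac{q^{1+l}}{1-q^l}.
$$

Equation (3) then gives $\partial_g(e^{\gamma g}s_{11})=\gamma e^{\gamma g}s_{12}\nearrow q^2$. We recover the known form of the elastic asymptotics [6,7], together with a bound:

$$
s_{11}(g)\simeq q^2g\,e^{-\gamma g},\qquad s_{11}(g)\le(q+q^2g)\,e^{-\gamma g}. \tag{19}
$$

A cascade that starts from $1+l$ dipoles never has fewer, so $s_{1+j,1+l}\le q^{j(1+l)}s_{1,1+l}$. With the symmetry of $s$, this gives $e^{\gamma g}s_{1+j,1+l}\le q^{1+j+l}/\gamma$ for $(j,l)\neq(0,0)$. These terms of Eq. (13) add up to at most $q^2\gamma^{-4}e^{-\gamma(Y+g)}$. The term $j=l=0$ equals $e^{-\gamma(y_1+y_2)}s_{11}^2(g)$, and Eq. (18) follows.

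The extra factor $e^{-\gamma g}$ has a simple origin. Deep in saturation the $S$-matrix comes from rare cascades that fail to radiate [5,17]. Inside the gap this must happen independently in the amplitude and in its conjugate.

## IV. Dependence on impact parameters

We now show that **for any non-increasing profiles, any $\gamma$ and any energy, each $A_{ik}(b)$ is a non-increasing function of $b$.** The proof uses a likelihood ratio argument of the kind familiar from total positivity [18].

Put $\zeta=q^n$ and $(\zeta)_j=\prod_{a=0}^{j-1}(1-\zeta q^a)$. We expand the exponentials of Eq. (1) in $\zeta$, and use the Gaussian binomial identity

$$
\sum_{l_0+\dots+l_j=l}q^{\sum_a a\,l_a}=\frac{(q)_{j+l}}{(q)_j(q)_l}.
$$

This yields

$$
W_j^{(n)}(Y)=e^{-Y}\frac{(\zeta)_j}{(q)_j}\sum_{l\ge0}\frac{\zeta^l}{(q)_l}B_{j+l},\qquad B_k=\frac{(q)_k\,Y^k}{k!}. \tag{20}
$$

Therefore

$$
D_j\equiv\zeta\,\partial_\zeta\ln W_j^{(n)}=-\sum_{a=0}^{j-1}\frac{\zeta q^a}{1-\zeta q^a}+\bar l_j ,
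$$

where $\bar l_j$ is the mean of $l$ with the weights $\zeta^lB_{j+l}/(q)_l$.

The step $j\to j+1$ multiplies these weights by $Y(1-q^{j+l+1})/(j+l+1)$, which decreases with $l$. So $\bar l_j$ decreases with $j$, and so does $D_j$. The covariance of $j$ and $D_j$ is then non-positive for any distribution of $j$.

Let $\Phi=-\ln s_{n\bar n}$. Since $s_{n\bar n}=q^{n\bar n}\sum_jW_j^{(n)}q^{j\bar n}$, we find

$$
\frac{\partial^2\Phi}{\partial n\,\partial\bar n}=\ln\frac1q-\ln^2\!q\;{\rm Cov}(j,D_j)\ \ge\ \ln\frac1q>0, \tag{21}
$$

where the covariance is taken with the weights $W_j^{(n)}q^{j\bar n}$.

The function $\Phi$ vanishes at $n=0$ and at $\bar n=0$, so it is the double integral of Eq. (21). Inserting this in Eq. (5), we obtain

$$
-\ln S_{ik}(b)=\rho\int_0^\infty\!dn\int_0^\infty\!d\bar n\;\frac{\partial^2\Phi}{\partial n\,\partial\bar n}\;{\rm Area}\big\{\mathbf r:\ n_i(r)>n,\ n_k(r')>\bar n\big\}. \tag{22}
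$$

The last factor is the overlap of two discs whose centres are a distance $b$ apart. It cannot increase with $b$, which proves the statement.

In addition, for $n,\bar n>0$ the cascades grow without bound, so $s$ decreases to zero. For the profiles of Eq. (4), every $A_{ik}(b)$ thus increases to 1 with energy, including $A_{12}(0)$.

This answers the question of Ref. [2]. Neither the unitary dynamics nor the two channel input can produce a peripheral maximum of $A_{12}$. It must come from the approximate amplitude.

One can see where that amplitude departs from the model. In our units the classical formula quoted in Refs. [1,2] is

$$
\Phi\approx\frac1\gamma\ln(1-\bar p)\,\ln\big(1-P(Y)\big)-\int_0^Yd\eta\;P\,\big[\ln(1-\bar P)+\bar P\big],
$$

with $\dot P=\gamma P(1-P)(1-\bar P)$, $P\bar P={\rm const}$, $P(0)=p$ and $\bar P(Y)=\bar p$. Its slope at $Y=0$ is

$$
-p\,\big[(2-\bar p)\ln(1-\bar p)+\bar p\big]=p\bar p+\tfrac16p\bar p^3+\dots
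$$

This is not symmetric in the two hadrons, whereas Eq. (3) gives exactly $p\bar p$. In the fit, moreover, the first term is replaced by the bounded quantity $\bar pP(Y)$, although for $\bar p<p$ it grows linearly with $Y$.

## V. Dependence on energy

### A. The results

We take the profiles of Eq. (4) and let $L=\ln Y\to\infty$, with $\xi_{1,2}=y_{1,2}/Y$ and all parameters fixed. Define

$$
\ell_{ik}=\frac1{m_i}+\frac1{m_k},\qquad G_{ik}(\xi_1,\xi_2)=\int d^2b\,\big(F_{ik}-S_{ik}^2\big)=G_{ki}(\xi_2,\xi_1).
$$

Order the pair so that $\nu=m_i/m_k\le1$. We will prove three statements.

First, each amplitude becomes a black disc of radius $\ell_{ik}\ln Y$:

$$
\int d^2b\;\big|A_{ik}(b)-\theta(\ell_{ik}L-b)\big|=O(L\ln^2L). \tag{23}
$$

Second, large masses are produced at its edge, and

$$
G_{ik}=\frac{2\pi\ell_{ik}}{m_i}\,L\,\Big(\ln\frac1{1-\kappa}+o(1)\Big), \tag{24}
$$

$$
\kappa=1-(1-\xi_1)^{1+\nu}-\tfrac14\Big[(2-\xi_2)^{1+\nu}-(2-2\xi_1-\xi_2)^{1+\nu}\Big].
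$$

Third, for equal masses $m$ we have $\kappa=\xi_1\xi_2$, which vanishes for single diffraction. In that case

$$
G_{ik}(\xi,0)=\frac{8\pi\ln2}{m^2}\,\xi(2-\xi)\,\frac{L}{\ln L}\,\big(1+o(1)\big). \tag{25}
$$

The coefficients do not depend on $\Delta$, $\gamma$, $\rho$ or $p_{0i}$.

### B. Reduction to the first emissions

In a peripheral cell the wait for the first emission is long, and the subsequent growth is fast. Let $\tau$ and $\bar\tau$ be the rapidities of the first emissions, each counted from its own hadron. They are exponentially distributed with rates $p$ and $\bar p$.

Let $\chi$ be the probability that $\tau+\bar\tau>Y$, given the two histories up to $y_1$ and $y_2$. Put $s^0=\langle\chi\rangle$ and $f^0=\langle\chi^2\rangle$. Then, for $Y\ge1$ and bounded $n,\bar n$,

$$
|s-s^0|+|f-f^0|\le{\rm const}\cdot Yp\bar p . \tag{26}
$$

To prove this, note that $\int_0^\infty s_{11}\,dg$ is finite by Eq. (19). The mirror form of Eq. (7) and the monotonicity of $s$ give

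$$
s_{N\bar n}(g)=q^{N\bar n}e^{-\bar pg}+O(\bar p), \tag{27}
$$

uniformly in $N\ge1$ and $g$. Insert this in Eq. (7), and use $q^{n\bar n}=1+O(p\bar p)$ and $q^{(n+1)\bar n}=1+O(\bar p)$. This gives the bound on $s-s^0$.

For $f$ there are three cases.

1. *Neither side has emitted.* Here $\chi=s^0(g)$, and the bound on $s-s^0$ applies.

2. *Only the projectile has emitted.* This has probability at most $pY$. At fixed $\tau$, Eq. (27) gives
$$
\langle s^2\rangle=e^{-2\bar pg}\,s_{n+1,2\bar n}(y_1-\tau)+O(\bar p).
$$
Apply Eq. (27) again, with $\omega_{2\bar n}=2\bar p-\bar p^2$ and $0\le e^{-(2\bar p-\bar p^2)t}-e^{-2\bar pt}\le\bar p$. The result is $e^{-2\bar p(Y-y_2-\tau)}+O(\bar p)=\chi^2+O(\bar p)$. The case in which only the target has emitted is symmetric.

3. *Both sides have emitted.* Here $\chi=0$. At fixed $\tau$ and $\bar\tau$, Eq. (3) gives $\langle s^2\rangle\le\langle s\rangle\le s_{11}(Y-\tau-\bar\tau)$. The integral over $\tau$ and $\bar\tau$ is $O(Yp\bar p)$.

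This establishes Eq. (26).

Now set $u=Yp_i(r)$ and $v=Yp_k(r')$. Let $R_i$ and $R_k$ be the radii at which $u=1$ and $v=1$. Then $R=R_i+R_k=\ell_{ik}L+O(\ln L)$. Write

$$
b=R+h,\qquad r=R_i+x,\qquad r'=R_k+x',\qquad \epsilon=x+x'-h\ge0 .
$$

For $h\ge0$ every cell has $\min(u,v)\le1$. We have $s\ge q^{n\bar n}e^{-\min(u,v)}$ by Eq. (7), $s^0\ge e^{-\min(u,v)}$, $f\ge s^2$ and $f^0\ge(s^0)^2$. All four are thus bounded away from zero, and Eq. (26) also holds for their logarithms.

The integral of $Yp_ip_k$ over $\mathbf r$ is at most $Ye^{-m_ib}$ times a polynomial in $b$. Also, $Ye^{-m_iR}$ equals $Y^{-\nu}$ up to powers of $L$. For $b\ge R$ we may therefore replace $S_{ik}$ and $F_{ik}$ by

$$
e^{-\Omega_1}=[s^0],\qquad e^{-\Omega_2}=[f^0],\qquad \Omega_1\le\Omega_2\le2\Omega_1 .
$$

The error in the exponents is $O(Y^{-\nu/2})$, both at fixed $b$ and after integration over $b$.

### C. The edge of the disc

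Put $a_j=\langle(1-\chi)^j\rangle$, so that $s^0=1-a_1$ and $f^0=1-2a_1+a_2$. We now measure $\tau$ and $\bar\tau$ in units of $Y$, so that their rates are $u$ and $v$. Then

$$
a_2\le a_1\le\min(u,1)\min(v,1),\qquad a_j=u\,\psi_j(v)+O\big(u^2\min(v,1)\big), \tag{28}
$$

$$
\psi_1=\int_0^1d\tau\,\big(1-e^{-v(1-\tau)}\big),\qquad
\psi_2=\int_0^{\xi_1}d\tau\,\big(1-2e^{-v(1-\tau)}+e^{-v(2-2\tau-\xi_2)}\big).
$$

To obtain $\psi_2$, note that for $\tau<\xi_1$ we have $\chi=\theta(\bar\tau-\xi_2)\,e^{-v(1-\tau-\xi_2)}$. For $\tau>\xi_1$ we have $1-\chi\le u$, so this region contributes at most $ua_1$.

From Eq. (4), $-\partial_r\ln p_i=m_i+O(1/r)$. At large $L$ this gives $u\le e^{-m_ix/2}$ for $x\ge0$, and $u=e^{-m_ix}(1+o(1))$ for $|x|\le\ln^3L$. The corresponding statements hold for $v$.

**The window.** Consider first

$$
\frac{\ln L}{4m_i}\le h\le\ln^2L . \tag{29}
$$

All estimates below are uniform in this window, and $\simeq$ means that the ratio tends to one. Here $a_1\le\min(u,v)\le e^{-m_ih/4}\to0$, so

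$$
\Omega_1\simeq\rho\int d^2r\,a_1,\qquad\Omega_2\simeq\rho\int d^2r\,(2a_1-a_2).
$$

If $|x|$ or $|x'|$ exceeds $\ln^3L$, then $\max(x,x')>\ln^3L$. These cells contribute $O(Le^{-(m_i/3)\ln^3L})$, which is negligible. For the other cells,

$$
d^2r=\frac{4rr'\,dr\,dr'}{\sqrt{[(r+r')^2-b^2]\,[b^2-(r-r')^2]}}\simeq\sqrt{\frac{2R_iR_k}{R}}\;\frac{d\epsilon}{\sqrt\epsilon}\,\frac{dv}{m_kv},
$$

and $u\simeq Uv^{-\nu}$, where $U=e^{-m_i(h+\epsilon)}\to0$. We need $I_j=\int a_j\,dv/v$.

For $\nu<1$, Eq. (28) allows dominated convergence, and $I_j/U\to\int_0^\infty\psi_j\,v^{-1-\nu}dv$. Using $\int_0^\infty(1-e^{-av})v^{-1-\nu}dv=a^\nu\,\Gamma(1-\nu)/\nu$, we find

$$
I_1\simeq\frac{\Gamma(1-\nu)}{\nu(1+\nu)}\,U,\qquad
\frac{I_2}{I_1}\to(1+\nu)\int_0^{\xi_1}d\tau\,\big[2(1-\tau)^\nu-(2-2\tau-\xi_2)^\nu\big]=2\kappa .
$$

For $\nu=1$, we have $a_j=uv\,[\psi_j'(0)+O(u+v)]$ in the range $U<v<1$, and the rest contributes $O(U)$. Since $\psi_1'(0)=1/2$ and $\psi_2'(0)=\xi_1\xi_2$,

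$$
I_1\simeq\tfrac12\,U\ln(1/U),\qquad I_2/I_1\to2\xi_1\xi_2=2\kappa .
$$

The integral over $\epsilon$ converges exponentially. With a constant $K>0$ we obtain

$$
\Omega_1\simeq z,\qquad\Omega_2\simeq2(1-\kappa)z,\qquad
z=K\sqrt L\,e^{-m_ih}\times\begin{cases}1,&\nu<1,\\ h,&\nu=1.\end{cases} \tag{30}
$$

**Outside the window.** At the lower end of the window, $z\ge{\rm const}\cdot L^{1/4}$. By Section IV and Eq. (17), $F_{ik}\le S_{ik}\le\exp(-{\rm const}\cdot L^{1/4})$ for all smaller $b$.

Above the window we use $-\ln s^0\le\min(u,v)$ and $\max(x,x')\ge h/2$. They give $\Omega_1\le{\rm const}\cdot(L+h)\,e^{-m_ih/4}$.

Both regions thus contribute $o(1)$ to $G_{ik}$ and to the integral in Eq. (23). The window has area $O(L\ln^2L)$, and $R-\ell_{ik}L=O(\ln L)$. This proves Eq. (23).

**The integral over the window.** Here $d^2b\simeq(2\pi R/m_i)\,dz/z$, and the range of $z$ expands to $(0,\infty)$. The bound

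$$
0\le e^{-\Omega_2}-e^{-2\Omega_1}\le(2\Omega_1-\Omega_2)\,e^{-\Omega_1} \tag{31}
$$

allows us to take the limit under the integral:

$$
\frac{m_i}{2\pi R}\,G_{ik}\to\int_0^\infty\frac{dz}{z}\Big(e^{-2(1-\kappa)z}-e^{-2z}\Big)=\ln\frac1{1-\kappa}.
$$

This is Eq. (24).

Finally, let $\nu=1$, $\xi_1=\xi$ and $\xi_2=0$. We use $2\Omega_1-\Omega_2\simeq\rho\int d^2r\,(a_2-a_1^2)$. Now $1-\chi\le\min(v,1)$, so $a_2\le u\min(v,1)^2$. Dominated convergence gives

$$
\frac1U\int\frac{dv}{v}\,(a_2-a_1^2)\to\int_0^\xi d\tau\int_0^\infty\frac{dv}{v^2}\,\big(1-e^{-v(1-\tau)}\big)^2=\xi(2-\xi)\ln2 .
$$

Hence $2\Omega_1-\Omega_2\simeq2z\,\xi(2-\xi)\ln2/(mh)$. At fixed $z$, Eq. (30) gives $mh\simeq\frac12\ln L$, and $mh\ge\frac14\ln L$ throughout the window. Using Eq. (31) once more,

$$
G_{ik}\simeq\frac{2\pi R}{m}\;\frac{4\,\xi(2-\xi)\ln2}{\ln L}\int_0^\infty dz\,e^{-2z}.
$$

With $R\simeq2L/m$, this is Eq. (25).

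### D. Cross sections

Let the masses $m_i$ be distinct. For $m_k<m_l$, Eq. (17) gives $0\le C_{ikl}-S_{ik}S_{il}\le S_{ik}(1-S_{il})$. At large $L$, every $b$ lies below the window of the pair $(i,k)$ or above that of $(i,l)$. These terms therefore integrate to $o(1)$, and to this accuracy

$$
\sigma^{\rm LM}_{\rm sd}=2\sum_{i,k}w_iw_k^2\,G_{ik}(\xi,0),
$$

$$
\sigma^{\rm LM}_{\rm dd}=\sum_{i,k}w_iw_k\big[G_{ik}(\xi_1,\xi_2)-w_kG_{ik}(\xi_1,0)-w_iG_{ik}(0,\xi_2)\big]. \tag{32}
$$

*Two channels.* Number the channels so that $\nu=m_1/m_2<1$. Inserting the black discs of Eq. (23) in Eqs. (6), (10) and (11) gives

$$
\begin{aligned}
\sigma_{\rm tot}&\simeq2\pi\,\big(w_1^2\ell_{11}^2+2w_1w_2\ell_{12}^2+w_2^2\ell_{22}^2\big)\ln^2Y,\\
\sigma^{\rm GW}_{\rm sd}&\simeq2\pi\,w_1w_2\big[w_1^2(\ell_{11}^2-\ell_{12}^2)+w_2^2(\ell_{12}^2-\ell_{22}^2)\big]\ln^2Y,\\
\sigma^{\rm GW}_{\rm dd}&\simeq\pi\,w_1^2w_2^2\,(\ell_{11}^2-\ell_{22}^2)\ln^2Y .
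\end{aligned} \tag{33}
$$

Only $G_{12}(\xi,0)$ contributes to $\sigma_{\rm sd}^{\rm LM}$ at order $L$. For all masses, $\xi=1$, we have $1-\kappa=2^{\nu-1}$ and

$$
\sigma^{\rm LM}_{\rm sd}\simeq4\pi\ln2\;w_1w_2^2\Big(\frac1{m_1^2}-\frac1{m_2^2}\Big)\ln Y . \tag{34}
$$

The large mass share of single diffraction thus falls as $1/\ln Y$, and the Good-Walker share tends to one.

*One channel.* Here the Good-Walker terms vanish, but diffraction does not:

$$
\sigma_{\rm tot}\simeq\frac{8\pi}{m^2}\ln^2Y,\qquad
\sigma_{\rm sd}\simeq\frac{16\pi\ln2}{m^2}\,\xi(2-\xi)\,\frac{\ln Y}{\ln\ln Y},\qquad
\sigma_{\rm dd}\simeq\frac{4\pi}{m^2}\,\ln\Big(\frac1{1-\xi_1\xi_2}\Big)\ln Y . \tag{35}
$$

For $\xi_1\xi_2>0$, double diffraction eventually exceeds single diffraction.

## VI. Conclusions

We have calculated diffraction in the new parton model with all Pomeron loops, for all masses and any number of channels. Equations (8)-(16) hold at every energy and use only the parameters of the elastic amplitude. They treat small and large masses together and respect the Pumplin bound.

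The exact solution changes several earlier conclusions. The peripheral maximum of $A_{12}$ is excluded for all non-increasing profiles. The rapid rise of large mass diffraction cannot persist, since this cross section grows at most as $\ln\ln s$. The roughly equal sharing of single diffraction between small and large masses is not an asymptotic property of the model. For two dipoles, the double diffractive $S$-matrix carries a gap factor $e^{-\gamma g}$ that the large loop estimate lacks.

The total cross section grows as $(\ln\ln s)^2$, far below the Froissart limit. The reason is that a peripheral cell must wait a rapidity of order $e^{mr}$ for its first emission.

The laws of Section V are statements about the model, with its continuous dipole numbers and no diffusion in $b$. They are not predictions for the LHC, where $\ln Y$ is not large and the finite energy formulae must be used. We have not refitted the parameters or re-examined the Odderon. Whether the exact model describes the measured diffractive cross sections remains to be decided by a fit of Eqs. (6), (10) and (11).
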